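\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\Z}{\mathbb Z} \nc{\N}{\mathbb N} \nc{\Q}{\mathbb Q} \nc{\F}{\mathbb F}
\nc{\A}{\mathcal A} \nc{\HH}{\mathcal H} \nc{\J}{\mathcal J}
\nc{\U}{\mathbf U} \nc{\Ui}{\mathbf U^{\imath}}
\nc{\I}{\mathbb I} \nc{\VV}{\mathbb V} \nc{\MM}{\mathbb M} \nc{\TT}{\mathbb T}
\nc{\la}{\lambda} \nc{\hf}{\frac12} \nc{\LL}{\mathtt L}
\nc{\Wad}{W_m^{\mathrm{ad}}}
\nc{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
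\DeclareMathOperator{\nega}{neg}

\title{Integral multiparameter quantum Schur duality of type B}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37, 20C08}

\begin{document}

\begin{abstract}
We prove that the Schur duality between an $\imath$quantum group of type AIII and the 2-parameter Hecke algebra of type B holds over every commutative ring, for all invertible values of the parameters and in all ranks. The centralizer of the $\imath$quantum group has a basis indexed by signed permutations without long decreasing subsequences. We also give explicit generators for the annihilator of the tensor space in the Hecke algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\VV$ be the natural representation of the quantum group $\U$ of $\mathfrak{gl}_N$. By a theorem of Jimbo \cite{J86}, the images of $\U$ and of the type A Hecke algebra in $\End(\VV^{\otimes m})$ are the centralizers of each other.

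In type B, the Hecke algebra $\HH_m$ has two parameters $p,q$, and its partner is one of Letzter's coideal subalgebras $\Ui\subset\U$ \cite{Le99}. Bao, Wang and Watanabe \cite{BWW18} proved the $(\Ui,\HH_m)$-duality over $\Q(p,q)$, after the cases $p=q$ and $p=1$ had been treated in \cite{BW18a} and \cite{B17}. Shen and Wang \cite{SW23} extended it to all quantum symmetric pairs of type AIII. There $N=2r+k$, the algebra $\Ui$ quantizes $\mathfrak{gl}_{r+k}\oplus\mathfrak{gl}_r$, and the two cases of \cite{BWW18} are $k=0$ and $k=1$. There are also affine and super versions \cite{FL+20,Sh22}, which we do not consider. In all of these results the ground ring is a field of characteristic zero and $q$ is generic.

\subsection{}
Jimbo's duality remains true over any commutative ring, provided $\U$ is replaced by Lusztig's integral form. That the quantum group maps onto the centralizer of the Hecke algebra is due to Beilinson--Lusztig--MacPherson and Du \cite{BLM90,Du95}. The other half is due to Du--Parshall--Scott \cite{DPS98}.

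Less is known in type B. For $k\le1$ and $p=q$, Du and Wu \cite{DW20,DW21} built on \cite{BKLW18} to obtain a partial integral duality: an integral form of $\Ui$ maps onto the Schur algebra $\End_{\HH_m}(\VV^{\otimes m})$. These Schur algebras were studied with unequal parameters by Lai and Luo \cite{LL21}. Lai, Nakano and Xiang \cite{LNX22} reduced them to type A over fields in which $\prod_{|i|<m}(p^{-2}+q^{2i})\neq0$. When $m\le r$, the regular $\HH_m$-module is a summand of $\VV^{\otimes m}$, and the second half of the duality is a formal consequence of the first. To our knowledge the second half has not been proved for $m>r$ and arbitrary parameters, even when $k\le 1$ and $p=q$, and neither half has been proved integrally for $k\ge2$.

Our first main result (Theorem~\ref{thm:main}) removes all of these restrictions. \emph{For every commutative ring $R$, all $p,q\in R^\times$, and all $r,m\ge1$ and $k\ge0$, the actions of $\Ui_R$ and $\HH_{m,R}$ on $\VV_R^{\otimes m}$ form double centralizers.} Here $\Ui_R$ is obtained by base change from the intersection of $\Ui$ with Lusztig's form. Moreover, the centralizer of $\Ui_R$ has an $R$-basis consisting of those standard elements $H_w$ for which the signed permutation $w$ satisfies two bounds on its decreasing subsequences. The corresponding elements of Lusztig's canonical basis form a basis as well, for any weight function. In type A, bases of this kind are due to Baik--Rains \cite{BR01} and Raghavan--Samuel--Subrahmanyam \cite{RSS12}.

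In type A the annihilator of the tensor space is generated by one antisymmetrizer; cf.\ H\"arterich \cite{H99}. Our second main result (Theorem~\ref{thm:kernel}) gives $r+2$ explicit elements which generate the annihilator in type B over every $R$. This yields a presentation of the centralizer of $\Ui_R$.

\subsection{}
A deformation argument is not available in this generality, so we bound dimensions from both sides over an arbitrary field. For the centralizer of $\Ui$, we use that a lowest weight $\U$-module is cyclic over $\Ui$. This idea is familiar from \cite{Le02,BW18b}, and $\Ui$-coinvariants of filtered modules were studied by Bao and Song \cite{BS24} by means of $\imath$-canonical bases. The resulting upper bound counts up-down tableaux in the sense of Stembridge \cite{St87}, and the Robinson--Schensted correspondence matches it with a lower bound coming from the Bruhat order. For the centralizer of $\HH_m$, we follow \cite{LNX22} in passing to a right ideal of the quantum matrix algebra, and then compare rates of growth as $m\to\infty$.

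In Section~\ref{sec:Ui} we set up the integral form of $\Ui$ and construct divided powers with two independent parameters. The duality is proved in Section~\ref{sec:duality}. The annihilator is determined in Section~\ref{sec:kernel}.

\section{The integral $\imath$quantum group with 2 parameters}\label{sec:Ui}

In this section we introduce the two algebras and their actions over $\A=\Z[p^{\pm1},q^{\pm1}]$. Throughout, $R$ is a commutative $\A$-algebra and $\F$ is an $\A$-algebra which is a field. A subscript $R$ or $\F$ denotes base change from $\A$.

\subsection{The quantum group $\U$}
Fix $r\ge1$ and $k\ge0$, and put $N=2r+k$ and $h=k/2$. Let
\[
I=\{\tfrac{1-N}2,\tfrac{3-N}2,\dots,\tfrac{N-1}2\},\qquad \I=\{i\mid i-\tfrac12,\ i+\tfrac12\in I\}.
\]
An element of $I$ or $\I$ is \emph{black} if its absolute value is less than $h$, and \emph{white} otherwise. Thus $I$ has $k$ black and $2r$ white elements. Let $\Lambda$ be the lattice with orthonormal basis $\varepsilon_a$ $(a\in I)$, and let $\alpha_i=\varepsilon_{i-\hf}-\varepsilon_{i+\hf}$. We write
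\[
\hbar=q-q^{-1},\qquad \{x\}=(x-x^{-1})/\hbar,\qquad [n]=\{q^n\},\qquad [x,y]_q=xy-qyx.
\]

Let $\U$ be the quantum group of $\mathfrak{gl}_N$ over $\Q(p,q)$, with generators $E_i,F_i$ $(i\in\I)$ and $D^\mu$ $(\mu\in\Lambda)$. Put $D_a=D^{\varepsilon_a}$ and $K_i=D^{\alpha_i}$. In particular $D^\mu E_i=q^{(\mu,\alpha_i)}E_iD^\mu$ and $E_iF_i-F_iE_i=\{K_i\}$. As in \cite{BWW18}, the $D^\mu$ are group-like and
\[
\Delta(E_i)=1\otimes E_i+E_i\otimes K_i^{-1},\qquad \Delta(F_i)=F_i\otimes1+K_i\otimes F_i.
\]
We grade $\U$ by $\deg E_i=1$, $\deg F_i=-1$ and $\deg D^\mu=0$.

Let $\U^+_\A$ and $\U^-_\A$ be the $\A$-subalgebras generated by the $E_i^{(n)}=E_i^n/[n]!$ and by the $F_i^{(n)}=F_i^n/[n]!$, respectively. Let $\U_\A^0$ be generated by
\begin{equation}\label{eq:cartan}
D^\mu,\qquad \qb{D^\mu;c}{n}=\frac1{[n]!}\prod_{j=0}^{n-1}\{q^{c-j}D^\mu\}\qquad(\mu\in\Lambda,\ c\in\Z,\ n\in\N).
\end{equation}
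These three algebras generate Lusztig's form $\U_\A$. It acts on $\VV_\A=\bigoplus_{a\in I}\A u_a$, where $u_a$ has weight $\varepsilon_a$, $E_iu_a=\delta_{a,i+\hf}u_{a-1}$ and $F_iu_a=\delta_{a,i-\hf}u_{a+1}$.

We use the following standard facts \cite{L90,L94,DDPW08}. The algebra $\U_\A=\U_\A^+\U_\A^0\U_\A^-$ is a Hopf algebra and is free over $\A$. It is stable under the braid automorphisms $T_j=T'_{j,-1}$, which satisfy $T_j(F_i)=[F_j,F_i]_q$ if $|i-j|=1$ and $T_j(F_i)=F_i$ if $|i-j|>1$. Each reduced expression of the longest element of the symmetric group $S_N$ gives a PBW basis of $\U_\A^-$, consisting of ordered products of divided powers of root vectors.

By a \emph{weight module} we mean a finite-dimensional $\U_\F$-module $\MM=\bigoplus_\la\MM_\la$ such that $\U^0_\A$ acts on $\MM_\la$ through the evaluation $D^\mu\mapsto q^{(\mu,\la)}$. If $(\mu,\la)=c+n$ and $(\mu,\la')=c$ with $n>0$, then
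\begin{equation}\label{eq:sep}
\qb{D^\mu;-c}{n}\ \text{ takes the value $1$ at $\la$ and the value $0$ at $\la'$.}
\end{equation}
In particular, subquotients of weight modules are weight modules.

\subsection{The quantum symmetric pair $(\U,\Ui)$}
Let
\[
\Lambda^\imath=\{\mu\in\Lambda\mid \mu_a=\mu_{-a}\text{ for all white }a\in I\}.
\]
We define an element $B_i$ for each white $i\in\I$. If $|i|>h$, put $Y_i=F_{-i}$ and $B_i=E_i+Y_iK_i^{-1}$. If $k=0$, put
\[
B_0=t=E_0+qF_0K_0^{-1}+\{p\}K_0^{-1}.
\]
If $k\ge1$, put
\[
B_h=E_h+p^{-1}Y_hK_h^{-1},\qquad B_{-h}=E_{-h}+pK_{-h}^{-1}Y_{-h},
\]
where the following expressions contain $k-1$ brackets each:
\begin{align*}
Y_h&=[F_{h-1},[F_{h-2},\dots[F_{-h+1},F_{-h}]_q\dots]_q]_q,\\
Y_{-h}&=(-q)^{1-k}[F_{-h+1},[F_{-h+2},\dots[F_{h-1},F_h]_q\dots]_q]_q.
\end{align*}
Let $\Ui$ be the $\Q(p,q)$-subalgebra of $\U$ generated by the $B_i$ ($i$ white), the $E_j,F_j$ ($j$ black), and the $D^\mu$ $(\mu\in\Lambda^\imath)$. We set
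\[
\Ui_\A=\Ui\cap\U_\A,\qquad \Ui_R=R\otimes_\A\Ui_\A.
\]
Let $\U_\A^{\imath0}\subset\Ui_\A$ be the subalgebra generated by the elements \eqref{eq:cartan} with $\mu\in\Lambda^\imath$.

\begin{rem}
For $k=0$ and $k=1$ these are the $\mathfrak{gl}_N$-versions of the algebras $\Ui$ and $\U^\jmath$ of \cite{BWW18}. The extra Cartan elements do not change the image in $\End(\VV^{\otimes m})$ over $\Q(p,q)$. For $k\ge2$ we are, up to conventions, in the setting of \cite{SW23}.
\end{rem}

\begin{lem}\label{lem:coideal}
We have $\Delta(\Ui_\A)\subset\Ui_\A\otimes_\A\U_\A$.
\end{lem}

\begin{proof}
Let $\U_\bullet\subset\Ui$ be generated by the $E_j,F_j,K_j^{\pm1}$ with $j$ black. Whenever $Y_i$ is defined, we have
\[
\Delta(Y_i)\in Y_i\otimes1+\U_\bullet K_{-i}\otimes\U.
\]
This follows by induction on the number of brackets: on passing from $Y$ to $[F_j,Y]_q$, the only term not of the required form is $(K_jY-qYK_j)\otimes F_j$, which is zero. Since $K_{-i}K_i^{-1}\in\Ui$, we get $\Delta(B_i)\in B_i\otimes K_i^{-1}+\Ui\otimes\U$. Also $\Delta(t)=t\otimes K_0^{-1}+1\otimes(E_0+qF_0K_0^{-1})$. Hence $\Delta(\Ui)\subset\Ui\otimes\U$.

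For $u\in\Ui_\A$, write $\Delta(u)=\sum_bu_b\otimes b$, where $b$ runs over an $\A$-basis of $\U_\A$. Then each $u_b$ lies in both $\Ui$ and $\U_\A$.
\end{proof}

\subsection{The $\imath$-divided powers}
Suppose that $k=0$. The element $t$ does not lie in $\U_\A$, because $\{p\}\notin\A$. We use instead the following 2-parameter analogues of the $\imath$-divided powers of \cite{BW18a,BeW18}:
\[
t^{(n)}=\frac1{[n]!}\prod_{j=0}^{n-1}\big(t-\{pq^{-2j}D_{-\hf}D_\hf\}\big)\in\Ui.
\]

\begin{lem}\label{lem:t}
We have $t^{(n)}\in\Ui_\A$ for all $n\in\N$.
\end{lem}

\begin{proof}
We drop the subscript $0$ from $E_0,F_0,K_0$. Put $Q=q^{-2}$ and $z=pD_{-\hf}D_\hf$, and note that $z$ commutes with $E,F,K$. We have $\hbar t=X+X'$, where
\[
X=\hbar E+pK^{-1},\qquad X'=\hbar qFK^{-1}-p^{-1}K^{-1}.
\]
The defining relations of $\U$ give $X'X=QXX'+Q-1$, a relation of the kind found in the equitable presentation \cite{ITW06}. So for any polynomial $f$ we have
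\[
X'f(X)=f(QX)X'+\frac{f(QX)-f(X)}X.
\]
For $X_a=\prod_{j=0}^{a-1}(X-zQ^j)$ this reads
\begin{equation}\label{eq:XX}
X'X_a=Q^aX_aX'+zQ^{a-1}(Q^a-1)X_{a-1}(X'+z^{-1}Q^{1-a}).
\end{equation}
For $0\le a\le n$, put $X'_{a,n}=\prod_{j=a}^{n-1}(X'+z^{-1}Q^{-j})$ and $G_{a,n}=X_aX'_{a,n}$. We claim that
\begin{equation}\label{eq:binom1}
\hbar^n[n]!\,t^{(n)}=\prod_{j=0}^{n-1}(X+X'-zQ^j+z^{-1}Q^{-j})=\sum_{a=0}^n\binom na_{\!Q}G_{a,n},
\end{equation}
where $\binom na_Q=q^{-a(n-a)}[n]!/([a]![n-a]!)$ is the Gaussian polynomial in $Q$. Indeed, by \eqref{eq:XX},
\begin{align*}
(X+X'-zQ^n+z^{-1}Q^{-n})G_{a,n}={}&G_{a+1,n+1}+Q^aG_{a,n+1}\\
&+z\big((Q^a-Q^n)G_{a,n}+Q^{a-1}(Q^a-1)G_{a-1,n}\big)\\
&+z^{-1}\big((Q^{-a}-Q^{-n})G_{a+1,n}+Q^{-n}(1-Q^a)G_{a,n}\big),
\end{align*}
where the undefined terms have coefficient zero. Multiply by $\binom na_Q$ and sum over $a$. The second and third lines each sum to zero, since $\binom na_Q(1-Q^{n-a})=\binom n{a+1}_Q(1-Q^{a+1})$. Now \eqref{eq:binom1} follows by induction from the $Q$-Pascal rule.

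It remains to show that $X_a/(\hbar^a[a]!)$ and $X'_{a,n}/(\hbar^{n-a}[n-a]!)$ lie in $\U_\A$. If $yx=\tilde Qxy$ and $\tilde z$ commutes with $x$ and $y$, then
\begin{equation}\label{eq:binom2}
\prod_{j=0}^{c-1}(x+y-\tilde z\tilde Q^j)=\sum_{b=0}^c\binom cb_{\!\tilde Q}x^{c-b}\prod_{j=0}^{b-1}(y-\tilde z\tilde Q^j).
\end{equation}
This follows by induction on $c$, using $(y-\tilde z\tilde Q^c)x^{c-b}=\tilde Q^{c-b}x^{c-b}(y-\tilde z\tilde Q^b)$. Apply \eqref{eq:binom2} with $(x,y,\tilde z,\tilde Q)$ equal to
\[
(\hbar E,\ pK^{-1},\ z,\ Q)\quad\text{and}\quad(\hbar qFK^{-1},\ -p^{-1}K^{-1},\ -z^{-1}Q^{-a},\ Q^{-1}),
\]
and observe that
\begin{align*}
pK^{-1}-zQ^j&=-\hbar pq^{-j}D_\hf\{q^{-j}D_{-\hf}\},\\
-p^{-1}K^{-1}+z^{-1}Q^{-j}&=-\hbar p^{-1}q^jD_{-\hf}^{-1}\{q^{-j}D_\hf\}.
\end{align*}
We find that the two elements in question are $\A$-linear combinations of elements of the form $E^{(a-b)}D^\mu\qb{D_{-1/2};0}{b}$ and $F^{(n-a-b)}D^\mu\qb{D_{1/2};-a}{b}$, respectively.
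\end{proof}

Now let $k$ be arbitrary. Let $\mathbf P_\A$ be the graded subalgebra of $\U_\A$ generated by $\U_\A^+$, $\U_\A^{\imath0}$, and the $F_j^{(n)}$ with $j$ black.

\begin{prop}\label{prop:lead}
For each homogeneous $x\in\mathbf P_\A$ there is $\tilde x\in\Ui_\A$ such that $\tilde x-x$ is a sum of homogeneous elements of $\U_\A$ of degree less than $\deg x$.
\end{prop}

\begin{proof}
It suffices to treat the generators of $\mathbf P_\A$. They lie in $\Ui_\A$, except for the $x=E_i^{(n)}$ with $i$ white. If $B_i=t$, take $\tilde x=t^{(n)}$.

Otherwise $B_i=E_i+Z$ with $Z\in\A^\times Y_iK_i^{-1}$. As $Y_i$ does not involve $F_i$, we have $ZE_i=q^{-2}E_iZ$. Hence
\[
\tilde x:=\frac{B_i^n}{[n]!}=\sum_{b=0}^nq^{-b(n-b)}E_i^{(n-b)}\frac{Z^b}{[b]!}.
\]
We have $Y_h=T_{h-1}\cdots T_{-h+1}(F_{-h})$ and $Y_{-h}=(-q)^{1-k}T_{-h+1}\cdots T_{h-1}(F_h)$. So $Y_i^b/[b]!\in\U_\A$ in all cases, and $\tilde x$ is as required.
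\end{proof}

\subsection{The Hecke algebra of type $B$}
Let $W_m$ be the group of permutations $w$ of $[\pm m]=\{-m,\dots,-1,1,\dots,m\}$ satisfying $w(-i)=-w(i)$. Its Coxeter generators are $s_0=(-1,1)$ and $s_i=(i,i+1)(-i,-i-1)$ for $1\le i<m$. We recall two facts from \cite[\S8.1]{BB05}. First, the length function is
\begin{equation}\label{eq:length}
\ell(w)=\#\{(i,j)\mid 0<i<j,\ w(i)>w(j)\}+\sum_{i>0,\ w(i)<0}|w(i)|.
\end{equation}
Second, let $i<j$ in $[\pm m]$, and let $\sigma$ be the reflection exchanging $i$ with $j$ and $-i$ with $-j$. Then $w\sigma<w$ in the Bruhat order if and only if $w(i)>w(j)$.

The Hecke algebra $\HH_m$ is the $\A$-algebra generated by $H_0,\dots,H_{m-1}$, subject to the braid relations of type B and to
\[
(H_0-p^{-1})(H_0+p)=0,\qquad(H_i-q^{-1})(H_i+q)=0\quad(i\ge1).
\]
It has the standard basis $\{H_w\mid w\in W_m\}$.

For $a\in I$, put $\bar a=-a$ if $a$ is white and $\bar a=a$ if $a$ is black. We extend $f\in I^m$ to $[\pm m]$ by $f(-i)=\overline{f(i)}$, so that $W_m$ acts on $I^m$ by $f\cdot w=f\circ w$. Put $M_f=u_{f(1)}\otimes\dots\otimes u_{f(m)}$. By \cite[Lemma~2.1]{SW23}, with $p,q$ inverted and the order of $I$ reversed, the following formulas define a right action of $\HH_m$ on $\VV_\A^{\otimes m}$, where $i\ge1$:
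\begin{equation}\label{eq:action}
\begin{split}
M_fH_i&=\begin{cases}q^{-1}M_f&\text{if }f(i)=f(i+1),\\ M_{f\cdot s_i}&\text{if }f(i)<f(i+1),\\ M_{f\cdot s_i}+(q^{-1}-q)M_f&\text{if }f(i)>f(i+1);\end{cases}\\
M_fH_0&=\begin{cases}p^{-1}M_f&\text{if }|f(1)|<h,\\ M_{f\cdot s_0}&\text{if }f(1)>h,\\ M_{f\cdot s_0}+(p^{-1}-p)M_f&\text{if }f(1)<-h.\end{cases}
\end{split}
\end{equation}
We denote the resulting actions of $\U_R$ (and of $\Ui_R$) on $\VV_R^{\otimes m}$ by $\Phi=\Phi_m$, and that of $\HH_{m,R}$ by $\Psi$.

\begin{lem}\label{lem:commute}
The algebras $\Phi(\Ui_R)$ and $\Psi(\HH_{m,R})$ commute.
\end{lem}

\begin{proof}
It suffices to work over $\Q(p,q)$. The $H_i$ with $i\ge1$ commute with $\U$ by \cite{J86}. Since $H_0$ acts on the first tensor factor, Lemma~\ref{lem:coideal} reduces us to $m=1$. The generators $D^\mu$, $E_j$, $F_j$ of $\Ui$ clearly commute with $H_0$. The nonzero values of the $B_i\neq t$ on the basis of $\VV$ are
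\begin{gather*}
B_iu_{\pm(i+\hf)}=u_{\pm(i-\hf)}\quad(|i|>h),\qquad B_{-h}u_{-h+\hf}=u_{-h-\hf}+pu_{h+\hf},\\
B_hu_{h+\hf}=u_{h-\hf},\qquad B_hu_{-h-\hf}=p^{-1}u_{h-\hf}.
\end{gather*}
These operators commute with $H_0$ by \eqref{eq:action}. Finally, $t$ acts as $H_0+q\{p\}$ on the span of $u_{\pm\hf}$, and as $\{p\}$ on the other $u_a$.
\end{proof}

\section{The $\imath$-Schur duality over a commutative ring}\label{sec:duality}

In this section we determine both centralizers over a field $\F$, and then pass to an arbitrary ring $R$.

\subsection{Admissible signed permutations}

\begin{definition}
An element $w\in W_m$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] the word $w(-m)\cdots w(-1)w(1)\cdots w(m)$ has no decreasing subsequence of length $N+1$, and
\item[(A2)] the word $w(1)\cdots w(m)$ has no decreasing subsequence consisting of $r+1$ negative letters.
\end{enumerate}
The set of admissible elements is denoted by $\Wad$.
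\end{definition}

\begin{lem}\label{lem:indep}
For each $w\in\Wad$ there is a matrix coefficient $\chi_w$ of $\VV_\A^{\otimes m}$ such that $\chi_w(H_w)\in\A^\times$, and $\chi_w(H_y)=0$ unless $y\ge w$. In particular, the $\Psi(H_w)$ with $w\in\Wad$ are linearly independent over every $R$.
\end{lem}

\begin{proof}
For $i>0$, let $c(i)$ be the greatest length of a decreasing subsequence starting with $w(i)$. Put
\[
\varphi(i)=\tfrac{N+1}2-c(i),\qquad\varphi(-i)=-\varphi(i).
\]
By (A1), $\varphi$ takes values in $I$. By (A2), $\varphi(i)$ is white whenever $i>0>w(i)$.

Call a pair $i<j$ in $[\pm m]$ an inversion if $w(i)>w(j)$. For any inversion we have $\varphi(i)<\varphi(j)$. This is clear if $i$ and $j$ have the same sign. If $i<0<j$, it follows from $c(-i)+c(j)\le N$, which holds by (A1).

Let $g=(\varphi(1),\dots,\varphi(m))\in I^m$. We claim that $g(i)\ne g(j)$ for every inversion. Suppose that $g(i)=g(j)$. If this value is white, then $\varphi(i)=g(i)=g(j)=\varphi(j)$, a contradiction. If it is black, then $w(|i|)$ and $w(|j|)$ are positive. So $i$ and $j$ have the same sign, and again $\varphi(i)=\varphi(j)$. This proves the claim, which says that $w$ is increasing on each fiber of $g:[\pm m]\to I$.

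Put $f=g\cdot w^{-1}$. We show by induction on $\ell(y)$ that $f\cdot y=g$ implies $y\ge w$. Such an element $y$ maps each fiber of $g$ onto the corresponding fiber of $f$. If $y\ne w$, then $y$ is therefore not increasing on some fiber: there are $i<j$ with $g(i)=g(j)$ and $y(i)>y(j)$. The corresponding reflection $\sigma$ fixes $g$. Hence $f\cdot y\sigma=g$, and $y>y\sigma\ge w$.

By \eqref{eq:action} we have $M_fH_y\in\A^\times M_{f\cdot y}+\sum_{y'<y}\A M_{f\cdot y'}$. So we may take $\chi_w(H)$ to be the coefficient of $M_g$ in $M_fH$.
\end{proof}

A weight $\la$ is \emph{antidominant} if $(\la,\alpha_i)\le0$ for all $i$. Let $\mathcal P_m$ be the set of sequences $0=\la^0,\la^1,\dots,\la^{2m}$ of antidominant weights such that $\la^j-\la^{j-1}$ has the form $\varepsilon_a$ for $j\le m$, and the form $-\varepsilon_a$ for $j>m$. Let $\mathcal P_m^\imath$ be the subset defined by $(\la^{2m},\Lambda^\imath)=0$. We write $l(\beta)$ for the number of rows of a partition $\beta$.

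\begin{lem}\label{lem:count}
We have $|\Wad|=|\mathcal P_m^\imath|$.
\end{lem}

\begin{proof}
We identify an antidominant weight
\[
(-\gamma_1,-\gamma_2,\dots,0,\dots,0,\dots,\beta_2,\beta_1)
\]
with the pair of partitions $(\beta,\gamma)$, where $l(\beta)+l(\gamma)\le N$. It is orthogonal to $\Lambda^\imath$ if and only if $\beta=\gamma$ and $l(\beta)\le r$. Thus an element of $\mathcal P_m^\imath$ consists of a standard tableau $\mathsf Q$ with $m$ boxes and a sequence
\begin{equation}\label{eq:path}
(\operatorname{shape}\mathsf Q,\emptyset)=(\beta^m,\gamma^m),\ (\beta^{m-1},\gamma^{m-1}),\ \dots,\ (\beta^0,\gamma^0),\qquad\beta^0=\gamma^0,
\end{equation}
in which each step removes a box from $\beta$ or adds a box to $\gamma$, subject to
\begin{equation}\label{eq:rows}
l(\beta^j)+l(\gamma^j)\le N\quad(0\le j\le m),\qquad l(\beta^0)\le r.
\end{equation}

For $w\in W_m$, let $(\mathsf P,\mathsf Q)$ be the Robinson--Schensted pair of the word $w(1)\cdots w(m)$. Let $\beta^j$ be the shape formed by the entries $\le j$ of $\mathsf P$, and $\gamma^j$ the shape formed by the entries $<-j$. The step from $j$ to $j-1$ removes a box from $\beta$ if $j$ occurs in $\mathsf P$, and adds a box to $\gamma$ if $-j$ occurs. Conversely, any sequence \eqref{eq:path} determines such a tableau $\mathsf P$ through the chain $\gamma^m\subset\dots\subset\gamma^0=\beta^0\subset\dots\subset\beta^m$. So $W_m$ is in bijection with the set of all pairs consisting of $\mathsf Q$ and a sequence \eqref{eq:path}.

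By Schensted's theorem \cite[Chapter~3]{F97}, $l(\beta^j)$ is the greatest length of a decreasing subsequence of $w(1)\cdots w(m)$ with letters $\le j$. In particular (A2) says that $l(\beta^0)\le r$. Likewise, $l(\gamma^j)$ is the greatest length of a decreasing subsequence of $w(-m)\cdots w(-1)$ with letters $>j$. A decreasing subsequence of the whole word has, for some $-m-1\le j\le m$, letters $>j$ in the left half and letters $\le j$ in the right half. The symmetry $i\mapsto-i$ exchanges $j$ and $-j-1$. Hence its greatest length is $\max_{0\le j\le m}(l(\beta^j)+l(\gamma^j))$, and $w$ is admissible exactly when \eqref{eq:rows} holds.
\end{proof}

\subsection{The centralizer of $\Ui$}
We say that a weight module $\MM$ has \emph{lowest weight} $\la$ if it is generated by a vector $\xi\in\MM_\la$ killed by all $F_i^{(n)}$ with $n>0$. Then $\MM=\U_\F^+\xi$. We allow $\MM=0$. The field $\F$ is a module via the counit $\epsilon$.

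\begin{lem}\label{lem:cyclic}
Let $\MM$ have lowest weight $\la$. Then $\Hom_{\Ui_\F}(\MM,\F)$ has dimension at most $1$, and it is zero unless $(\la,\Lambda^\imath)=0$.
\end{lem}

\begin{proof}
The weights give an $\N$-grading on $\MM$ in which $\xi$ has degree $0$. The part of degree $n$ is spanned by the $x\xi$ with $x\in\U_\A^+$ of degree $n$. By Proposition~\ref{prop:lead} and induction on $n$, we get $\MM=\Ui_\F\xi$. So a homomorphism $\MM\to\F$ is determined by its value on $\xi$. If this value is nonzero, then the evaluations at $\la$ and at $0$ define the same map $\U_\A^{\imath0}\to\F$. By \eqref{eq:sep} this forces $(\la,\Lambda^\imath)=0$.
\end{proof}

We let $\U_\F$ act on a dual space $\MM^*$ by $(u\psi)(x)=\psi(S^{-1}(u)x)$, where $S$ is the antipode. Then the evaluation $\MM\otimes\MM^*\to\F$ is $\U_\F$-linear. Put $\TT=\VV_\F^{\otimes m}$, so that $\TT^*\cong(\VV_\F^*)^{\otimes m}$. The next lemma is a weak form of the existence of Weyl filtrations, for which we include the short proof.

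\begin{lem}\label{lem:filt}
The $\U_\F$-module $\TT\otimes\TT^*$ has a filtration whose sections are indexed by $\mathcal P_m$, such that the section indexed by $(\la^j)$ has lowest weight $\la^{2m}$.
\end{lem}

\begin{proof}
Let $\MM=\U_\F^+\xi$ have antidominant lowest weight $\la$. Let $\VV'$ be $\VV_\F$ or $\VV_\F^*$, with weight basis $v_1,\dots,v_N$ listed from the lowest weight to the highest. For $x\in\U_\A^+$ of weight $\nu$, the element $\Delta(x)-x\otimes D^{-\nu}$ is a sum of terms $x'\otimes x''$ with $x'\in\U_\A^+$ of smaller degree. By induction on the degree, $\xi\otimes\VV'$ generates $\MM\otimes\VV'$.

Let $\MM^j$ be the submodule generated by $\xi\otimes v_1,\dots,\xi\otimes v_j$. We have $F_i^{(n)}(\xi\otimes v_j)=K_i^n\xi\otimes F_i^{(n)}v_j$. So $\MM^j/\MM^{j-1}$ has lowest weight $\mu=\la+\operatorname{wt}(v_j)$, with generator the image $\xi'$ of $\xi\otimes v_j$. If $\mu$ is not antidominant, then $(\mu,\alpha_i)=1$ for some $i$. The commutation formula for divided powers then gives
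\[
F_i^{(n)}E_i^{(n)}\xi'=\qb{-1}{n}\xi'=(-1)^n\xi'.
\]
Taking $n$ large shows that $\xi'=0$. The lemma follows by adding the $2m$ tensor factors one at a time.
\end{proof}

\begin{prop}\label{prop:Psi}
The $\Psi(H_w)$ with $w\in\Wad$ form a basis of $\End_{\Ui_\F}(\VV_\F^{\otimes m})$.
\end{prop}

\begin{proof}
For $\phi\in\End_{\Ui_\F}(\TT)$, define $\hat\phi:\TT\otimes\TT^*\to\F$ by $\hat\phi(x\otimes\psi)=\psi(\phi x)$. Let $u\in\Ui_\A$. By Lemma~\ref{lem:coideal} we can write $\Delta(u)=\sum u'\otimes u''$ with $u'\in\Ui_\A$. Then
\[
\hat\phi\big(u(x\otimes\psi)\big)=\sum(u''\psi)(\phi u'x)=\sum(u''\psi)(u'\phi x)=\epsilon(u)\hat\phi(x\otimes\psi).
\]
So $\phi\mapsto\hat\phi$ embeds $\End_{\Ui_\F}(\TT)$ in $\Hom_{\Ui_\F}(\TT\otimes\TT^*,\F)$. Since $\Hom$ is left exact, Lemmas~\ref{lem:count}, \ref{lem:cyclic} and \ref{lem:filt} give
\[
\dim\End_{\Ui_\F}(\TT)\le|\mathcal P_m^\imath|=|\Wad|.
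\]
The proposition now follows from Lemmas~\ref{lem:commute} and \ref{lem:indep}.
\end{proof}

\subsection{The centralizer of $\HH_m$}
Let $\mathcal S_m\subset\End(\VV_\F^{\otimes m})$ be the centralizer of $H_1,\dots,H_{m-1}$, that is, the $q$-Schur algebra of type A. We recall two results about it.
\begin{enumerate}
\item[(S1)] We have $\Phi(\U_\F)=\mathcal S_m$; see \cite{BLM90,Du95,DPS98}.
\item[(S2)] Give $\mathcal O=\bigoplus_{m\ge0}\mathcal S_m^*$ the product dual to the inclusions $\mathcal S_{m+n}\subset\mathcal S_m\otimes\mathcal S_n$. Then $\mathcal O$ is the quantum matrix algebra. It is generated by the matrix coefficients $x_{ab}$ of $\VV_\F$, subject to the relations (for $a<a'$ and $b<b'$)
\begin{gather*}
x_{ab}x_{ab'}=qx_{ab'}x_{ab},\qquad x_{ab}x_{a'b}=qx_{a'b}x_{ab},\qquad x_{ab'}x_{a'b}=x_{a'b}x_{ab'},\\
x_{ab}x_{a'b'}-x_{a'b'}x_{ab}=\hbar x_{ab'}x_{a'b}.
\end{gather*}
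The lexicographically ordered monomials $x^{\mathbf n}$, for $\mathbf n\in\N^{I\times I}$, form a basis of $\mathcal O$; see \cite{PW91}.
\end{enumerate}
Put $d=(r+k)^2+r^2$. We first prove a crude lower bound.

\begin{lem}\label{lem:growth}
There is a constant $c>0$ such that $\dim\Phi_m(\Ui_\F)\ge c\,m^{d-1}$ for all $m\ge1$.
\end{lem}

\begin{proof}
The weights give a grading on $\End(\VV_\F^{\otimes m})$ for which $\Phi$ is graded. Choose homogeneous elements $x\in\mathbf P_\A$ whose images form a basis of $\Phi(\mathbf P_\F)$. The images of their lifts $\tilde x$ from Proposition~\ref{prop:lead} are linearly independent, as one sees from the terms of top degree. Hence $\dim\Phi(\Ui_\F)\ge\dim\Phi(\mathbf P_\F)$.

Choose a reduced expression for the longest element of $S_N$ which begins with one for the longest element of the black subgroup $S_k$. By the PBW theorem, $\U_\A^-$ is spanned by products $yy'$ of the following form. The element $y$ lies in the algebra generated by the $F_j^{(n)}$ with $j$ black, and $y'$ is an ordered product of divided powers of the remaining
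\[
\binom N2-\binom k2=N^2-d-r
\]
root vectors. For degree reasons, $\Phi(y')=0$ unless all exponents in $y'$ are at most $mN$.

The algebra $\Phi(\U_\F^0)$ is spanned by the projections $\pi_\la$ onto the weight spaces. We have $\pi_\la=\pi_\la^\imath\pi'_\la$, where $\pi_\la^\imath$ projects onto the weights $\mu$ with $(\mu-\la,\Lambda^\imath)=0$, and $\pi'_\la$ projects onto those with $\mu_a=\la_a$ for all $a>h$. By \eqref{eq:sep}, $\pi_\la^\imath\in\Phi(\mathbf P_\F)$. There are at most $(m+1)^r$ distinct nonzero operators $\pi'_\la$, and they commute with each $\Phi(y)$.

By (S1) and the triangular decomposition, $\mathcal S_m$ is therefore contained in the sum of the spaces $\Phi(\mathbf P_\F)\pi'_\la\Phi(y')$. Hence
\[
\binom{N^2+m-1}m=\dim\mathcal S_m\le(m+1)^r(mN+1)^{N^2-d-r}\dim\Phi(\Ui_\F).
\]
The left side is at least $m^{N^2-1}/(N^2-1)!$, and the lemma follows.
\end{proof}

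\begin{prop}\label{prop:Phi}
We have $\Phi(\Ui_\F)=\End_{\HH_{m,\F}}(\VV_\F^{\otimes m})$, and this algebra has dimension $\binom{d+m-1}m$.
\end{prop}

\begin{proof}
We treat all $m$ at once. Write $\mathcal E_m=\End_{\HH_{m,\F}}(\VV_\F^{\otimes m})$. Let $\J_m\subset\J'_m\subset\mathcal S_m^*$ be the annihilators of $\mathcal E_m$ and of $\Phi_m(\Ui_\F)$, respectively. We have
\[
\mathcal E_{m+n}\subset\mathcal E_m\otimes\mathcal S_n,\qquad\Phi_{m+n}(\Ui_\F)\subset\Phi_m(\Ui_\F)\otimes\mathcal S_n,
\]
the latter by Lemma~\ref{lem:coideal}. So $\J=\bigoplus_{m\ge1}\J_m$ and $\J'=\bigoplus_{m\ge1}\J'_m$ are right ideals of $\mathcal O$.

Order the exponents $\mathbf n$ of each degree first by $\sum_{a,b}ab\,\mathbf n_{ab}$ and then lexicographically. Since $ab+a'b'>ab'+a'b$ for $a<a'$ and $b<b'$, the relations in (S2) show that $x^{\mathbf n}x^{\mathbf n'}$ is a nonzero multiple of $x^{\mathbf n+\mathbf n'}$ plus smaller monomials. Let $\Sigma\subset\Sigma'$ be the sets of leading exponents of the nonzero homogeneous elements of $\J$ and $\J'$. Both sets are then stable under adding elements of $\N^{I\times I}$. The number of exponents of degree $m$ outside $\Sigma$ is $\dim\mathcal E_m$, and the number outside $\Sigma'$ is $\dim\Phi_m(\Ui_\F)$.

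Let $\F[z]$ act on $\VV_\F$ with $z$ acting as $H_0$. This module is the sum of $r$ copies of $\F[z]/((z-p^{-1})(z+p))$ and $k$ copies of $\F[z]/(z-p^{-1})$. So $\dim\mathcal E_1=2r^2+2rk+k^2=d$, whether or not $p^{-1}=-p$. Let $\Omega\subset I\times I$ index the $d$ exponents of degree $1$ outside $\Sigma$. Every exponent not supported on $\Omega$ lies in $\Sigma$.

Suppose that $\Sigma'$ contains an exponent supported on $\Omega$, say of degree $n$. Then for $m\ge n$ we have
\[
\dim\Phi_m(\Ui_\F)\le\binom{d+m-1}{d-1}-\binom{d+m-n-1}{d-1}=O(m^{d-2}),
\]
contrary to Lemma~\ref{lem:growth}. Hence $\Sigma$ and $\Sigma'$ both equal the set of exponents not supported on $\Omega$. This proves both assertions.
\end{proof}

\subsection{The $(\Ui_R,\HH_{m,R})$-duality}
We pass from fields to rings by a standard lemma.

\begin{lem}\label{lem:bc}
Let $X\xrightarrow{\alpha}Y\xrightarrow{\beta}Z$ be a complex of free $\A$-modules of finite rank which is exact after base change to every field. Then it is exact after base change to every $R$, and $\alpha(X)$ is a direct summand of $Y$.
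\end{lem}

\begin{proof}
Both claims may be checked after localizing at a maximal ideal of $\A$. Choose elements of $\alpha(X)$ whose reductions form a basis of the image of $\alpha$ over the residue field. They span a free summand $Y'$ of $Y$, say $Y=Y'\oplus Y''$. The map $\beta|_{Y''}$ is injective over the residue field, so it is split injective. Hence $\alpha(X)=Y'=\ker\beta$, and this persists under any base change.
\end{proof}

We can now prove the first main result.

\begin{thm}[Integral $\imath$-Schur duality]\label{thm:main}
Let $R$ be a commutative ring, let $p,q\in R^\times$, and let $r,m\ge1$ and $k\ge0$.
\begin{enumerate}
\item We have
\[
\Phi(\Ui_R)=\End_{\HH_{m,R}}(\VV_R^{\otimes m}),\qquad\End_{\Ui_R}(\VV_R^{\otimes m})^{\mathrm{op}}=\Psi(\HH_{m,R}).
\]
\item The first algebra is a projective $R$-module of rank $\binom{d+m-1}m$. The second is free with basis $\{\Psi(H_w)\mid w\in\Wad\}$. Both are obtained by base change from the case $R=\A$.
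\end{enumerate}
\end{thm}

\begin{proof}
Let $Y=\End_\A(\VV_\A^{\otimes m})$. As $\A$ is noetherian, the $\A$-module $\Phi(\Ui_\A)\subset Y$ is spanned by finitely many elements $\phi_1,\dots,\phi_n$. Consider the complexes
\[
\A^n\longrightarrow Y\longrightarrow Y^m,\qquad\bigoplus_{w\in\Wad}\A H_w\xrightarrow{\ \Psi\ }Y\longrightarrow Y^n.
\]
In the first, the basis of $\A^n$ is sent to the $\phi_j$, and $\phi\in Y$ is sent to its commutators with the $\Psi(H_i)$. In the second, $\phi\in Y$ is sent to its commutators with the $\phi_j$. Both complexes are exact over every field, by Propositions~\ref{prop:Phi} and \ref{prop:Psi}. By Lemma~\ref{lem:bc} they are exact over $R$, which proves (1). The same lemma shows that the two images in $Y$ are direct summands. Together with Proposition~\ref{prop:Phi} and Lemma~\ref{lem:indep}, this gives (2).
\end{proof}

\begin{rem}
The Schur algebra $\End_{\HH_{m,R}}(\VV_R^{\otimes m})$ is in fact known to be free, with a basis indexed by double cosets; see \cite{DJM98,DS00,LL21}. The basis in (2) shows that, for $R\ne0$, the action $\Psi$ is faithful if and only if $m\le r$.
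\end{rem}

\subsection{The $\LL$-bases}
A weight function $\LL$ on $W_m$ makes $\Z[v,v^{-1}]$ an $\A$-algebra via $p\mapsto v^{\LL(s_0)}$ and $q\mapsto v^{\LL(s_1)}$ (with $q\mapsto v$ if $m=1$). Over this ring, Lusztig \cite[Theorem~5.2]{L03} constructed a basis of bar invariant elements $C_w\in H_w+\sum_{y<w}v\Z[v]H_y$. It is called the $\LL$-basis in \cite{BWW18}.

\begin{cor}
For any weight function $\LL$, the $\imath$-Schur duality holds over $R=\Z[v,v^{-1}]$, and $\{\Psi(C_w)\mid w\in\Wad\}$ is an $R$-basis of $\End_{\Ui_R}(\VV_R^{\otimes m})$.
\end{cor}

\begin{proof}
For $x\in W_m$, write $\Psi(H_x)=\sum_{y\in\Wad}a_y\Psi(H_y)$ by Theorem~\ref{thm:main}. If $y$ is maximal with $a_y\ne0$, then $\chi_y(H_x)=a_y\chi_y(H_y)\ne0$, so $y\le x$. Thus only elements $y\le x$ occur in the sum. It follows that the $\Psi(C_w)$ and the $\Psi(H_w)$, for $w\in\Wad$, are related by a unitriangular matrix.
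\end{proof}

\section{The annihilator of the tensor space}\label{sec:kernel}

In this section we find generators for the kernel of $\Psi$. For $n\le m$ we regard $W_n\subset W_m$ and $\HH_n\subset\HH_m$.

\subsection{Quantum antisymmetrizers}
Put
\[
\eta_n=\sum_{x\in S_n}(-q)^{\ell(x)}H_x,\qquad L_i=H_{i-1}\cdots H_1H_0H_1\cdots H_{i-1}.
\]
Then $H_i\eta_n=\eta_nH_i=-q\eta_n$ for $1\le i<n$. We recall the following from \cite{AK94,GP00}.
\begin{enumerate}
\item[(H1)] The $L_i$ commute, and symmetric polynomials in $L_1,\dots,L_n$ are central in $\HH_n$. The elements $H_xL_1^{a_1}\cdots L_n^{a_n}$, for $x\in S_n$ and $a_i\in\{0,1\}$, form an $\A$-basis of $\HH_n$.
\item[(H2)] Over $\Q(p,q)$ the algebra $\HH_n$ is split semisimple. Its simple modules $S^{\beta,\gamma}$ are indexed by the bipartitions of $n$, and their characters specialize at $p=q=1$ to those of $W_n$. A symmetric polynomial in the $L_i$ acts on $S^{\beta,\gamma}$ by its value at the following $n$ scalars: $p^{-1}q^{2(i-j)}$ for each box of $\beta$ in row $i$ and column $j$, and $-pq^{2(i-j)}$ for each such box of $\gamma$.
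\end{enumerate}

Let $n_s=N+1-s$ for $0\le s\le r$, and let $n_{r+1}=r+1$. Define $\rho_s\in\HH_{n_s}$ by
\begin{align*}
\rho_s&=\eta_{n_s}\cdot[z^s]\ \frac{\prod_{i=1}^{n_s}(1-zL_i)}{\prod_{i=0}^{r+k-s}(1-zp^{-1}q^{2i})\prod_{i=0}^{r-s}(1+zpq^{2i})}\qquad(0\le s\le r),\\
\rho_{r+1}&=\eta_{r+1}\prod_{i=1}^{r+1}(L_i-p^{-1}),
\end{align*}
where $[z^s]$ extracts the coefficient of $z^s$ from a power series. Note that $\rho_0=\eta_{N+1}$. The form of these elements is suggested by Tanisaki's relations \cite{Ta82}.

For $y\in W_n$, let $\nega(y)=\#\{i>0\mid y(i)<0\}$. This is the number of letters $s_0$ in any reduced expression of $y$. For $0\le s\le n$, let $w_{n,s}\in W_n$ be the element whose values at $1,\dots,n$ are
\[
n-s,\ n-s-1,\ \dots,\ 1,\ -(n-s+1),\ \dots,\ -n.
\]
By \eqref{eq:length}, it is the unique longest $y\in W_n$ with $\nega(y)\le s$. Put $\omega_s=w_{n_s,s}$.

\begin{lem}\label{lem:rho}
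Let $0\le s\le r+1$.
\begin{enumerate}
\item If $n_s\le m$, then $\rho_s$ annihilates $\VV_R^{\otimes m}$.
\item The element $\rho_s$ is a linear combination of the $H_y$ with $y\in W_{n_s}$ and $\nega(y)\le s$. The coefficient of $H_{\omega_s}$ lies in $\A^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $n=n_s$.

(1) We may assume that $m=n$ and work over $\Q(p,q)$. By (H2), multiplicities can be computed at $p=q=1$. There $H_0$ acts on $\VV$ with eigenvalues $1$ and $-1$, of multiplicities $r+k$ and $r$. By classical Schur duality, $S^{\beta,\gamma}$ occurs in $\VV^{\otimes n}$ only if $l(\beta)\le r+k$ and $l(\gamma)\le r$. At $p=q=1$, the restriction of $S^{\beta,\gamma}$ to $S_n$ is induced from the outer product of the Specht modules for $\beta$ and $\gamma$. So $\eta_n$ kills $S^{\beta,\gamma}$ unless $\beta=(1^a)$ and $\gamma=(1^b)$ are columns. It remains to consider this case, with $a+b=n$, $a\le r+k$ and $b\le r$.

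If $s=r+1$, then $a\ge1$, and $\prod_i(L_i-p^{-1})$ acts by zero. If $s\le r$, then $a\ge r+k-s+1$ and $b\ge r-s+1$, which is impossible for $s=0$. For $1\le s\le r$, the numerator in the definition of $\rho_s$ acts by
\[
\prod_{i=0}^{a-1}(1-zp^{-1}q^{2i})\prod_{i=0}^{b-1}(1+zpq^{2i}).
\]
This polynomial is divisible by the denominator, and the quotient has degree $n-(N+2-2s)=s-1$. So its coefficient of $z^s$ is zero.

(2) Let $\HH^{\le j}$ be the span of the $H_y$ with $y\in W_n$ and $\nega(y)\le j$. This is an algebra filtration, and $L_i\in\HH^{\le1}$. Hence $\rho_s\in\pm\zeta+\HH^{\le s-1}$, where $\zeta\in\HH^{\le s}$ is the product of $\eta_n$ and the $s$-th elementary symmetric polynomial in $L_1,\dots,L_n$.

Now work over any field $\F$. By counting dimensions, the elements in (H1) with $\sum a_i\le s-1$ form a basis of $\HH^{\le s-1}$. So $\zeta\notin\HH^{\le s-1}$. Since $H_i\zeta=\zeta H_i=-q\zeta$ for $1\le i<n$, the coefficients of $\zeta$ along an $(S_n,S_n)$-double coset differ by powers of $-q$. The elements $y$ with $\nega(y)=s$ form a single double coset. Hence the coefficient of $H_{\omega_s}$ is nonzero in every $\F$, and so it is a unit of $\A$.
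\end{proof}

\subsection{Minimal non-admissible elements}
We say that $w'$ is a \emph{factor} of $w$ if $w=xw'y$ with $\ell(w)=\ell(x)+\ell(w')+\ell(y)$. For $e\ge0$ with $e+n\le m$, let $\iota_e:W_n\to W_m$ be the embedding obtained by renaming the letters $\pm i$ as $\pm(e+i)$. The following lemma has a type A counterpart in the work of Tenner \cite{Te06}.

\begin{lem}\label{lem:factor}
Every non-admissible $w\in W_m$ has a factor $\iota_e(\omega_s)$, for some $0\le s\le r+1$ and $e\ge0$ with $e+n_s\le m$.
\end{lem}

\begin{proof}
We may assume that all proper factors of $w$ are admissible.

Suppose first that (A2) fails, and let $C$ be the set of positions of a subsequence which violates it. If $i\ge1$ and $w(i)>w(i+1)$, then $i,i+1\in C$, since otherwise $ws_i$ violates (A2). Similarly, $w(1)<0$ implies $1\in C$. These two facts force $C=\{1,\dots,r+1\}$. Then $ws_i<w$ for $0\le i\le r$, so the longest element $\omega_{r+1}$ of $W_{r+1}$ is a factor of $w$.

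From now on, (A2) holds and (A1) fails. We call $(i,w(i))$, for $i\in[\pm m]$, the \emph{point} with position $i$ and value $w(i)$. Write $x\prec y$ if $x$ has smaller position and larger value than $y$. Write $x\unlhd y$ if both coordinates of $x$ are at most those of $y$. A \emph{chain} is a chain for $\prec$. A \emph{descent} is a pair $x\prec y$ whose positions, or whose values, are adjacent in $[\pm m]$. Multiplication by a simple reflection interchanges these adjacent coordinates. This produces a proper factor, and destroys no relation $\prec$ other than $x\prec y$ and $-y\prec-x$. Hence:
\begin{equation}\label{eq:star}
\text{if $x\prec y$ is a descent, every chain of size $>N$ contains $\{x,y\}$ or $\{-x,-y\}$.}
\end{equation}

Let $b>N$ be the largest size of a chain. If $x$ is the $j$-th point of a chain of size $b$, then $j$ is the largest size of a chain ending at $x$. So $x$ determines $j$, and the points occurring in the $j$-th place are totally ordered by $\unlhd$. Let $c_j$ be the largest and $c'_j$ the smallest of them. By symmetry, $c'_j=-c_{b+1-j}$. For $j<b$ there are points $x\unlhd c_j$ and $y\unlhd c_{j+1}$ with $x\prec c_{j+1}$ and $c_j\prec y$, and it follows that $c_j\prec c_{j+1}$. Thus $C=\{c_j\}$ and $-C=\{c'_j\}$ are chains. By \eqref{eq:star}, every descent has the form $c_i\prec c_{i+1}$ or $c'_i\prec c'_{i+1}$. We call $j$ \emph{split} if $c_j\ne c'_j$.

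\smallskip
\emph{Step 1. If the positions of $c_j$ and $c_{j+1}$ are not adjacent, then $j+1$ is split and $j$ is not. If their values are not adjacent, then $j$ is split and $j+1$ is not.}

Read the points from left to right starting at $c_j$, and let $x\prec y$ be the first descent with adjacent positions. Then $c_j\unlhd x$. Also $x\in\{c_i,c'_i\}$ for some $i$, so $c_j\unlhd x\unlhd c_i$. This forces $i=j$ and $x=c_j$. If $y\ne c_{j+1}$, the descent must be $c'_j\prec c'_{j+1}$, which gives the first claim. The second follows by exchanging positions and values, which preserves $\unlhd$ and reverses $\prec$.

\smallskip
\emph{Step 2. There is $0\le s\le r$ such that $j$ is split exactly when $s<j\le b-s$.}

Suppose that $j<b/2$ is split and $j+1$ is not. Then $C''=\{c'_1,\dots,c'_j,c_{j+1},\dots,c_b\}$ is a chain. Both $C''$ and $-C''$ have $c'_j$ as their $j$-th point, so neither contains $c_j$. But $c_j\prec c_{j+1}$ is a descent by Step~1, contrary to \eqref{eq:star}.

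The set of split indices is stable under $j\mapsto b+1-j$, and it contains $(b+1)/2$ if $b$ is odd. So it has the stated form for some $s\le b/2$. For $j>b-s$ we have $-c_j=c_{b+1-j}\prec c_j$, so $c_j$ has positive position and negative value. Hence $s\le r$ by (A2). In particular $2s<b$.

\smallskip
\emph{Step 3. We have $w=\iota_e(\omega_s)$ for some $e$.}

By Step~1, $c_{s+1}\prec c_{s+2}$ is a descent. The chain $C\setminus\{c_{s+1}\}$ contains neither $c_{s+1}$ nor $-c_{s+1}=c'_{b-s}$. So \eqref{eq:star} gives $b=N+1$, and $n:=b-s$ equals $n_s$.

By Steps~1 and~2, the points $c_{s+1},\dots,c_b$ have consecutive positions, and $c_1,\dots,c_n$ have consecutive values. The set $\{c_{s+1},\dots,c_n\}$ is disjoint from its negative $\{c'_{s+1},\dots,c'_n\}$. So its positions all have one sign, and so do its values. Both signs are positive, as $c'_j\unlhd c_j$. Since $c_j=-c_{b+1-j}$ for $j>n$, there are $e,e'\ge0$ such that $w(e+1),\dots,w(e+n)$ is the sequence
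\[
e'+n-s,\ \dots,\ e'+1,\ -(e'+n-s+1),\ \dots,\ -(e'+n).
\]
The points of $C\cup(-C)$ are those with positions $\pm(e+1),\dots,\pm(e+n)$, and no other point belongs to a descent. Hence $0<w(1)<\dots<w(e+1)$, which gives $e\le e'$. The same argument for $w^{-1}$ gives $e'\le e$. So $e=e'$, and $w$ fixes $1,\dots,e$. Finally $w(e+n)<\dots<w(m)$, so $w$ fixes every $i>e+n$. Thus $w=\iota_e(w_{n,s})$.
\end{proof}

\subsection{A presentation of the centralizer}
The second main result is as follows.

\begin{thm}\label{thm:kernel}
Let $R$ be a commutative ring and let $p,q\in R^\times$. The annihilator of $\VV_R^{\otimes m}$ in $\HH_{m,R}$ is the two-sided ideal $\mathcal K$ generated by the $\rho_s$ with $0\le s\le r+1$ and $n_s\le m$. Consequently,
\[
\End_{\Ui_R}(\VV_R^{\otimes m})^{\mathrm{op}}\cong\HH_{m,R}/\mathcal K.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:rho}(1) we have $\mathcal K\subset\ker\Psi$. By Theorem~\ref{thm:main}, it suffices to show that the $H_w$ with $w\in\Wad$ span $\HH_{m,R}/\mathcal K$. We show that if $w$ is not admissible, then $H_w$ is congruent modulo $\mathcal K$ to a linear combination of the $H_y$ with $\ell(y)<\ell(w)$. This property passes from a factor of $w$ to $w$. So by Lemma~\ref{lem:factor} we may assume that $w=\iota_e(\omega_s)$.

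Let $n=n_s$. Define $\sigma\in S_{e+n}$ by $\sigma(i)=e+i$ for $1\le i\le n$ and $\sigma(n+j)=j$ for $1\le j\le e$. For $1\le i<n$ we have $\sigma s_i=s_{e+i}\sigma>\sigma$. Also $\sigma=s_e\cdots s_1\sigma'$, where $\sigma'\in S_{e+n}$ fixes $1$ and the lengths add. Hence
\[
H_\sigma H_iH_\sigma^{-1}=H_{e+i}\quad(1\le i<n),\qquad H_\sigma H_0H_\sigma^{-1}=H_e\cdots H_1H_0H_1^{-1}\cdots H_e^{-1}.
\]
So for $y\in W_n$, the element $H_\sigma H_yH_\sigma^{-1}$ is a product of elements $H_i^{\pm1}$ along a word for $\iota_e(y)$ of length $\ell(y)+2e\nega(y)$. By \eqref{eq:length} this word is reduced. Since $H_i^{-1}-H_i$ is a scalar, the product equals $H_{\iota_e(y)}$ plus terms of smaller length.

Among the $y\in W_n$ with $\nega(y)\le s$, the number $\ell(y)+2e\nega(y)$ attains its maximum only at $\omega_s$. By Lemma~\ref{lem:rho}(2), the element $H_\sigma\rho_sH_\sigma^{-1}\in\mathcal K$ is therefore a unit multiple of $H_w$ plus terms of smaller length, as required.
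\end{proof}

\begin{example}
Let $r=1$ and $k=0$, so that $\VV$ has rank $2$. Then
\[
\rho_0=\eta_3,\qquad\rho_1=\eta_2(p^{-1}-p-L_1-L_2),\qquad\rho_2=-\rho_1(L_1-p^{-1}).
\]
For $m\ge3$ and every $R$, the centralizer of $\Ui_R$ is therefore the quotient of $\HH_{m,R}$ by the relations
\[
\eta_3=0,\qquad\eta_2H_0\eta_2=(p^{-1}-p)\eta_2.
\]
This is a form of the blob algebra of Martin and Saleur \cite{MS94}.

For $m=2$ the annihilator has rank $2$. Over $\Q(p,q)$ it is spanned by $\eta_2(L_1-p^{-1})(L_2-p^{-1})$ and $\eta_2(L_1+p)(L_2+p)$, each of which spans an ideal. Over a field in which $p^2=-1$ these two elements coincide. Thus the generators suggested by the semisimple theory do not suffice in general.
\end{example}

\end{document}
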